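\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Migration-Contagion Processes:\\ A Short Proof of the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider customers who move among a large number of $\cdot$/M/$\infty$ stations, each jumping at
rate $\mu$ to a uniformly chosen station. Within a station, every infected customer infects
every susceptible one at rate $\alpha$, and recovers at rate $\beta$.
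Baccelli, Foss and Shneer showed, under a propagation of chaos ansatz, that the thermodynamic
limit of this SIS model has a critical customer density $0<\eta_c<\infty$. The epidemic
dies out from every initial condition if $\eta\le\eta_c$, and has an endemic steady state
if $\eta>\eta_c$. We give a short, self-contained proof of this theorem.
It rests on one formula: a station whose input is infected with probability $p$ has an
output which is infected with probability $1-\E[(1-p)^Z]$, where $Z$ counts the arrivals
from which the infection could have reached a tagged customer.
The proof also gives sharper bounds on $\eta_c$, and convergence to the endemic
state from every initial condition with some infection.
A separate argument establishes the conjectured inequality $\eta_c\ge\beta/\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction}

The migration-contagion process of Baccelli, Foss and Shneer \cite{BFS} is an SIS
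(Susceptible, Infected, Susceptible) epidemic carried by the customers of a closed queueing
network. Its {\em thermodynamic limit} is obtained by letting the number of stations grow,
with $\eta$ customers per station on average. In this limit a typical station is an open
M/M/$\infty$ queue, the {\em SIS reactor}, whose input contains the same fraction of infected
customers as its output. Let $g(p)$ be the stationary infected fraction in the output when
the fraction in the input is $p$. Steady states then correspond to fixed points of $g$.

The main theorem of \cite{BFS} is the phase diagram in $\eta$. For all $\alpha,\beta,\mu>0$,
there is $\eta_c\in(0,\infty)$ such that there is {\em survival} for $\eta>\eta_c$ and
{\em strong extinction} for $\eta\le\eta_c$. Here, as there, the existence of the limit is taken
as an ansatz. The only earlier proof we know is that of \cite{BFS}. It has four parts.
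Our proof (Theorem \ref{thm:main}) replaces each of them by a short argument.
\begin{itemize}
\item {\em Shape of $g$.} Monotonicity, strict concavity and differentiability are obtained in
\cite{BFS} from couplings with two, three and four colors. We show instead that
$g(p)=1-\E[(1-p)^Z]$ for an integer-valued variable $Z$ that does not depend on $p$.
\item {\em Dependence on $\eta$.} In \cite{BFS} this comes from a first order expansion over a
busy cycle. Here $Z$ counts the starting points of certain paths, and adding customers destroys no path.
The same observation handles $\alpha$, $\beta$ and the critical point itself.
\item {\em Non-degeneracy of $\eta_c$.} Two separate estimates, based on lists of scenarios, are
replaced by one rate conservation identity, which improves both bounds.
\item {\em Extinction.} In \cite{BFS} a dominating process is built recursively on an infinite
sequence of time slots. We couple once, at a time when the station is empty. This shows that the
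upper limit $\overline p$ of the infected fraction satisfies $\overline p\le g(\overline p)$.
\end{itemize}
No result of \cite{BFS} is used in the proofs. Beyond the definitions, we need only elementary facts on
Poisson processes, Markov chains and the M/M/$\infty$ queue.

Section \ref{sec:models} defines the models. Section \ref{sec:reactor} contains three lemmas on
the reactor, and Section \ref{sec:thermo} deduces the theorem from them.
Section \ref{sec:air} and the appendix are a complement on which the theorem does not depend.
They prove the negative correlation conjecture of \cite{BFS} for the thermodynamic limit,
and hence that $\eta_c\ge\beta/\alpha$.

We end with earlier work and the origin of the ideas. The reduction to a fixed point of $g$, the role
of $g'(0)$ as a reproduction number, and the use of thinning and rate conservation in this model are
all due to \cite{BFS}. Following infection paths backwards in a graphical construction is
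Harris's method for the contact process \cite{Harris,Liggett}. The set counted by $Z$ is an SIS
analogue of the local susceptibility set of Ball and Neal \cite{BN}, whose generating function
gives the final size equation of SIR epidemics with two levels of mixing.

The closest models without migration are the SIS household epidemics of \cite{Ball,Neal}.
For these, Forien and Pardoux \cite{FP} prove propagation of chaos and the analogous phase
transition. They use the graphical construction of a household driven by a prescribed external
input, and our Lemma \ref{lem:forget} plays the role of their analysis of this forced process.
The passage to upper and lower limits, and the first crossing argument in Theorem \ref{thm:main},
are standard devices for monotone equations with delay. For infections with recovery among
particles moving on $\mathbb Z^d$, where quite different methods are needed, see \cite{KS,BS}.

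\section{The Models}
\label{sec:models}

Throughout, $\alpha,\beta,\mu,\eta$ are positive, and
$$\lambda=\mu\eta,\qquad \theta=\frac{\mu}{\mu+\beta}.$$

\subsection{The SIS Reactor}

Let $p(\cdot):[0,\infty)\to[0,1]$ be measurable. The {\em reactor with input $p(\cdot)$} is an
M/M/$\infty$ queue with arrival rate $\lambda$ and service rate $\mu$, in which a customer arriving at
time $t$ is infected with probability $p(t)$, and the epidemic runs among the customers present.
The numbers $(X(t),Y(t))$ of susceptible and infected customers form a Markov jump process.
With $p=p(t)$ and $q=1-p$, its generator is
\begin{align*}
Lf(x,y)={}&\lambda q\,[f(x+1,y)-f(x,y)]+\lambda p\,[f(x,y+1)-f(x,y)]\\
&+\mu x\,[f(x-1,y)-f(x,y)]+\mu y\,[f(x,y-1)-f(x,y)]\\
&+\beta y\,[f(x+1,y-1)-f(x,y)]+\alpha xy\,[f(x-1,y+1)-f(x,y)].
\end{align*}
For constant input $p$, let $\pi_p$ be the stationary law, which is constructed in Subsection
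\ref{ss:graph}. Under $\pi_p$, the total population $X+Y$ is Poisson with mean $\eta$, and the
infected fraction in the output is
$$g(p)=\frac{\mu\E[Y]}{\lambda}=\frac{\E[Y]}{\eta}.$$

\subsection{The Thermodynamic Limit}

Take a closed network of $N$ such stations with uniform routing and $K_N$ customers, where
$K_N/N\to\eta$. The {\em propagation of chaos ansatz} of \cite{BFS} is the assumption that, as
$N\to\infty$, the stations become independent and each is fed by independent Poisson streams of
susceptible and infected customers. The intensities of these streams are the departure rates
$\mu\E[X(t)]$ and $\mu\E[Y(t)]$, whose sum is $\lambda$. Thus a typical station is a reactor such that
\begin{equation}\label{eq:TL}
\E[X(0)+Y(0)]=\eta,\qquad p(t)=\frac{\E[Y(t)]}{\eta}\quad\text{for all }t\ge0.
\end{equation}
This is our only use of the ansatz. From now on, a {\em thermodynamic limit} is any reactor satisfying
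\eqref{eq:TL}. Its initial population need not be Poisson.

\begin{Def}[\cite{BFS}]
There is {\em survival} if some thermodynamic limit is stationary with $0<\E[Y]/\eta<1$.
There is {\em strong extinction} if $\E[Y(t)]\to0$ in every thermodynamic limit, whatever its
initial law.
\end{Def}

\section{SIS Reactor Analysis}
\label{sec:reactor}

\subsection{Graphical Construction}
\label{ss:graph}

Let customers $i$ arrive at the points $t_i$ of a Poisson process of rate $\lambda$ on $\mathbb R$,
and stay for exponential times of rate $\mu$. Give each customer a Poisson process of
{\em recovery marks} of rate $\beta$, and a variable $U_i$ uniform on $(0,1)$. Give each ordered pair of
distinct customers a Poisson process of {\em arrows} of rate $\alpha$. All these are independent.
The number $M(t)$ of customers present is a stationary M/M/$\infty$ queue. It is Poisson with mean
$\eta$, and a.s.\ it vanishes at arbitrarily large positive and negative times.

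A {\em path} runs forward in time along customers who are present. It may pass from one customer to
another along an arrow, and it meets no recovery mark. Call $i$ a {\em source} of $j$ at time $t$ if
there is a path from $(i,t_i)$ to $(j,t)$; the case $i=j$ is allowed. No path crosses a time at
which the station is empty, so the number of sources is finite.

For constant $p$, declare $j$ infected at time $t$ if it has a source $i$ with $U_i\le p$.
An infected customer then recovers at its next mark, and a susceptible one is infected by the next
arrow from an infected customer. We thus obtain a stationary reactor $(X_p(t),Y_p(t))$ with input $p$,
whose marginal law is $\pi_p$. Note that $Y_p(t)$ is non-decreasing in $p$.

To build a reactor with input $p(\cdot)$ and a given initial law, delete the customers who arrived
before time $0$. Put $X(0)+Y(0)$ initial customers in their place, with independent sojourn times,
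marks and arrows. The infection follows the paths that start from an initially infected customer,
or from an arrival $(i,t_i)$ with $U_i\le p(t_i)$. Deleting customers or lowering $p(\cdot)$ can only
decrease $Y(t)$.

\subsection{The Output Fraction}

Add to the stationary picture a tagged customer $o$, who is present at time $0$ and arrived an
independent exponential time of rate $\mu$ earlier. It has its own marks, and its own arrows to and
from the others. Let $Z$ be the number of sources of $o$ at time $0$, and put
$$m=\E[Z]\in[0,\infty].$$
Let $Z_T$ be the same number after deleting all customers who arrived before $-T$, with $Z_T=0$ if
$o$ is deleted. Then $Z_T\uparrow Z<\infty$ as $T\to\infty$. Also $\P(Z=0)>0$, since with positive
probability $o$ carries a recovery mark and receives no arrow between its arrival and time $0$.

\begin{Lem}\label{lem:gf}
With the convention $0^0=1$,
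\begin{equation}\label{eq:gf}
g(p)=1-\E\big[(1-p)^Z\big],\qquad 0\le p\le 1.
\end{equation}
In particular $g$ is continuous. Similarly, an initially empty reactor with constant input $p$ has
$\E[Y(T)]/\eta=g_T(p):=1-\E[(1-p)^{Z_T}]$.
\end{Lem}

\begin{proof}
Given everything except the $U_i$, a customer with $z$ sources is infected with probability
$1-(1-p)^z$. The customers present at time $0$ are independent of those who have already left, and
given their number, their ages are i.i.d.\ exponential of rate $\mu$. By symmetry among them,
$$\E[Y_p(0)\mid M(0)=n]=n\,\E\big[1-(1-p)^Z\mid M(0)=n-1\big],\qquad n\ge1,$$
where $M$ does not count $o$. Multiply by $\P(M(0)=n)$, use
$n\P(M(0)=n)=\eta\P(M(0)=n-1)$, and sum over $n$. This gives \eqref{eq:gf}. The same computation
applies after deleting the customers who arrived before $-T$.
\end{proof}

\subsection{Time-Varying Input}

\begin{Lem}\label{lem:forget}
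Consider a reactor with input $p(\cdot)$ and $\E[X(0)+Y(0)]<\infty$. Let $\underline p$ and
$\overline p$ be the lower and upper limits of $p(t)$ as $t\to\infty$. Then
$$g(\underline p)\le\liminf_{t\to\infty}\frac{\E[Y(t)]}{\eta}
\le\limsup_{t\to\infty}\frac{\E[Y(t)]}{\eta}\le g(\overline p).$$
If $p(t)\to p$, the law of $(X(t),Y(t))$ converges to $\pi_p$ in total variation.
\end{Lem}

\begin{proof}
Let $a=\max(\underline p-\epsilon,0)$ and $b=\min(\overline p+\epsilon,1)$, and choose $s\ge 0$ such that
$a\le p(t)\le b$ for $t\ge s$. Let $S<\infty$ be the first time after $s$ at which $M$ vanishes and
all initial customers have left. At time $S$, our reactor and the stationary ones are all empty.
From then on they have the same customers and the same paths, so
\begin{equation}\label{eq:sandwich}
X(t)+Y(t)=M(t),\qquad Y_a(t)\le Y(t)\le Y_b(t)\qquad\text{for }t\ge S.
\end{equation}
For $t<S$, each of $Y(t),Y_a(t),Y_b(t)$ is at most $R(t)=X(0)+Y(0)+M(t)$. The law of $R(t)$ is
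integrable and does not depend on $t$, so $\E[R(t);S>t]\to0$. Hence
$\eta g(a)-o(1)\le\E[Y(t)]\le\eta g(b)+o(1)$. Letting $\epsilon\to0$ proves the first claim.

If $p(t)\to p$, then \eqref{eq:sandwich} shows that $(X(t),Y(t))$ differs from $(X_p(t),Y_p(t))$
with probability at most
$$\P(S>t)+\E[Y_b(t)-Y_a(t)]=\P(S>t)+\eta\,(g(b)-g(a)).$$
Let $t\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Rate Conservation}

Under $\pi_p$, the balance equations give $\E[Lf(X,Y)]=0$ for every $f$ of at most linear growth.
All the sums involved converge absolutely, because $X+Y$ is Poisson.

\begin{Lem}\label{lem:rcp}
Under $\pi_p$,
\begin{align}
\alpha\E[XY]-\beta\E[Y]&=\lambda\,(g(p)-p),\label{eq:r1}\\
\P(Y=1)&=\eta\theta p\,\P(Y=0),\label{eq:r2}\\
g(p)&=p\,\E[X+\theta;Y=0]+\P(Y\ge1)-D,\label{eq:r3}
\end{align}
where $0\le D\le(2\mu+\beta)\E[XY]/\lambda$.
\end{Lem}

\begin{proof}
For the first two identities, take $f=y$ and $f=\I_{y\ge1}$. For the third, take
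$f=(x+y-1+\theta)\I_{y\ge1}$. This function is unchanged by infections, and by recoveries with
$y\ge2$. Inspecting the cases $y=0$, $y=1$ and $y\ge2$, we find
$$Lf=\lambda p\,(x+\theta)\I_{y=0}+(\lambda-\mu x-\mu y)\I_{y\ge1}-(\mu+\beta)\,x\I_{y=1}.$$
This gives \eqref{eq:r3} with $\lambda D=\mu\E[X;Y\ge1]+(\mu+\beta)\E[X;Y=1]$.
\end{proof}

\section{SIS Thermodynamic Limit Analysis}
\label{sec:thermo}

\subsection{The Fixed-Point Equation}

\begin{Lem}\label{lem:fix}
If $m\le1$, then $g(p)<p$ on $(0,1]$; in this case we set $p^*=0$. If $m>1$, there is $p^*\in(0,1)$
such that $g(p^*)=p^*$, $g(p)>p$ on $(0,p^*)$, and $g(p)<p$ on $(p^*,1]$.
\end{Lem}

\begin{proof}
By \eqref{eq:gf} and the formula for a geometric sum,
\begin{equation}\label{eq:ratio}
\frac{g(p)}{p}=\sum_{k\ge0}\P(Z>k)\,(1-p)^k,\qquad 0<p\le1.
\end{equation}
This function is continuous, and either constant or strictly decreasing. It tends to $m$ as
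$p\downarrow0$, and equals $\P(Z>0)<1$ at $p=1$.
\end{proof}

\begin{Rem}
Thus $m=g'(0)$ is the threshold parameter of \cite{BFS}, and $p^*$ is the survival probability of a
Galton--Watson process with offspring variable $Z$.
\end{Rem}

\begin{Lem}\label{lem:mono}
For fixed $\mu$, the function $m(\eta,\alpha,\beta)$ is lower semicontinuous, non-decreasing in
$\eta$ and $\alpha$, and non-increasing in $\beta$.
\end{Lem}

\begin{proof}
Each Poisson process in the construction has a rate $r\in\{\mu\eta,\alpha,\beta\}$. Realize it by
keeping the points of height at most $r$ in a unit rate Poisson process on
$\mathbb R\times(0,\infty)$. This defines $Z$ for all $(\eta,\alpha,\beta)$ on one probability space.
Adding customers or arrows, or removing recovery marks, destroys no path. This proves monotonicity.

Now fix the parameters. Almost surely, no point lies exactly at the cutoff height $r$. A path has
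finite length and uses finitely many customers and arrows, so it remains a path for all nearby parameter
values. Hence $Z$ is a.s.\ lower semicontinuous at the given parameters, and Fatou's lemma
concludes the proof.
\end{proof}

\begin{Cor}\label{cor:etac}
There is $\eta_c=\eta_c(\alpha,\beta,\mu)\in[0,\infty]$ such that $m>1$ if and only if $\eta>\eta_c$.
\end{Cor}

\begin{proof}
By Lemma \ref{lem:mono}, the set $\{\eta:m>1\}$ is open and increasing.
\end{proof}

\subsection{Bounds}

\begin{Lem}\label{lem:bounds}
We have
\begin{equation}\label{eq:bounds}
\frac{\beta}{2\mu+2\beta}\ \le\ \eta_c\ \le\
\frac{\beta}{\alpha}\Big(1+\frac{\beta}{\mu}\Big)+\frac{\beta}{2\mu+\beta}.
\end{equation}
\end{Lem}

\begin{proof}
Suppose $\eta>\eta_c$, and take $p=p^*>0$ in \eqref{eq:r3}. Since $\E[X]\le\eta$ and
$\P(Y\ge1)\le\E[Y]=\eta p^*$, we get $p^*\le p^*(\eta+\theta)+\eta p^*$. So
$\eta\ge(1-\theta)/2$, which gives the lower bound.

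Suppose $\eta\le\eta_c$. Then $g(p)\le p$ for all $p$, so \eqref{eq:r1} gives
$\alpha\E[XY]\le\beta\E[Y]\le\beta\eta p$. Insert this in the bound on $D$, and bound $\P(Y\ge1)$
from below by \eqref{eq:r2}. As $(2\mu+\beta)/\mu=(1+\theta)/\theta$, identity \eqref{eq:r3} yields
$$1\ge\frac{g(p)}{p}\ge\E[X+\theta+\eta\theta;Y=0]-\frac{1+\theta}{\theta}\,\frac{\beta}{\alpha}.$$
Let $p\downarrow0$. Then $\P(Y\ge1)\le\eta p\to0$, while $X+Y$ remains Poisson with mean $\eta$, so
the expectation tends to $\eta+\theta+\eta\theta$. Therefore
$\eta\le\frac{\beta}{\alpha\theta}+\frac{1-\theta}{1+\theta}$, which gives the upper bound.
\end{proof}

\begin{Rem}
After simplification, the bounds of \cite[Section 6.2]{BFS} read
$$\frac{\beta}{2\mu+5\beta}\le\eta_c\le
\frac{\beta}{\alpha}\Big(2+\frac{\beta}{\mu}\Big)+\frac{\beta(2\mu+\beta)}{2\mu(\mu+\beta)}.$$
Both follow from \eqref{eq:bounds}, since $(2\mu+\beta)^2\ge2\mu(\mu+\beta)$.
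\end{Rem}

\subsection{Survival vs.\ Extinction}

\subsubsection{Phase Diagram in $\eta$}

\begin{Thm}\label{thm:main}
Assume the propagation of chaos ansatz, and fix $\alpha,\beta,\mu>0$. The constant $\eta_c$
satisfies \eqref{eq:bounds}, so that $0<\eta_c<\infty$, and the following hold.
\begin{enumerate}
\item[(i)] If $\eta>\eta_c$, there is survival: $\pi_{p^*}$ is a steady state of the thermodynamic
limit, and its infected fraction is $p^*\in(0,1)$.
\item[(ii)] If $\eta\le\eta_c$, there is strong extinction, and from every initial law, the law of
$(X(t),Y(t))$ converges in total variation to the infection-free law $\pi_0$.
\item[(iii)] If $\eta>\eta_c$ and $\E[Y(0)]>0$, then $\E[Y(t)]\to\eta p^*$, and the law of
$(X(t),Y(t))$ converges in total variation to $\pi_{p^*}$. In particular, $\pi_{p^*}$ is the only
steady state with infected customers.
\end{enumerate}
\end{Thm}

Statements (i) and (ii) are the main theorem of \cite{BFS}. The convergence in (iii) is obtained
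there for initial laws that dominate $\pi_{p^*}$.

\begin{proof}
(i) Since $g(p^*)=p^*$, the stationary reactor with input $p^*$ satisfies \eqref{eq:TL}.

(ii) In any thermodynamic limit, for any $\eta$, Lemma \ref{lem:forget} and \eqref{eq:TL} give
$$\overline p\le g(\overline p),\qquad \underline p\ge g(\underline p).$$
By Lemma \ref{lem:fix}, this means that
\begin{equation}\label{eq:limits}
\overline p\le p^*,\qquad\text{and either }\ \underline p=0\ \text{ or }\ \underline p\ge p^*.
\end{equation}
If $\eta\le\eta_c$, then $p^*=0$, so $p(t)\to0$. Lemma \ref{lem:forget} gives the convergence of the law.

(iii) By \eqref{eq:limits} and Lemma \ref{lem:forget}, it is enough to show that $\underline p>0$.
We have $p(t)\ge p(0)e^{-(\mu+\beta)t}>0$, by counting the initially infected customers who have neither left nor
recovered. Moreover $p(\cdot)$ is continuous, by dominated convergence, since $Y$ a.s.\ has no jump at
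a given time.

As $m>1$, we can fix $T$ with $\E[Z_T]>1$. As in \eqref{eq:ratio}, $g_T(\epsilon)/\epsilon\to\E[Z_T]$
when $\epsilon\downarrow0$. So we can fix $0<\epsilon<\min_{[0,T]}p$ with $g_T(\epsilon)>\epsilon$.
Suppose that $p(\cdot)$ reaches $\epsilon$, and let $t>T$ be the first time it does. Delete all
customers who entered before $t-T$, including the initial ones, and lower the input to $\epsilon$ on
$[t-T,t]$. This can only decrease $Y(t)$, so Lemma \ref{lem:gf} gives
$p(t)\ge g_T(\epsilon)>\epsilon$, a contradiction. Hence $\underline p\ge\epsilon$.
\end{proof}

\subsubsection{Phase Diagrams in $\alpha$ and in $\beta$}

The two companion phase diagrams of \cite{BFS} need no further work.

\begin{Thm}\label{thm:ab}
Assume the ansatz, and fix all parameters but $\alpha$ (resp.\ $\beta$). There is
$\alpha_c\in[0,\infty]$ (resp.\ $\beta_c\in[0,\infty]$) such that the conclusions of (i) and (iii) hold if
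$\alpha>\alpha_c$ (resp.\ $\beta<\beta_c$), and there is strong extinction otherwise.
\end{Thm}

\begin{proof}
By Lemma \ref{lem:mono}, the set where $m>1$ has the form $(\alpha_c,\infty)$ (resp.\ $(0,\beta_c)$).
Apply Corollary \ref{cor:etac} and Theorem \ref{thm:main}.
\end{proof}

By \eqref{eq:bounds}, $\beta_c>0$, and $\alpha_c=\infty$ when $\eta\le\beta/(2\mu+2\beta)$.
The next section shows that $\alpha_c\ge\beta/\eta$ and $\beta_c\le\alpha\eta$.

\section{Comparison of SIS and AIR}
\label{sec:air}

In the AIR (Averaged Infection Rate) variant of \cite{BFS}, a susceptible customer is infected at rate
$\alpha\E[Y]$ instead of $\alpha Y$. Its critical density is $\beta/\alpha$, and above that density its
endemic state has $\eta-\beta/\alpha$ infected customers per station. It is conjectured in
\cite[Section 10.1]{BFS} that $X$ and $Y$ are negatively correlated in the stationary SIS
thermodynamic limit, and hence that $\eta_c\ge\beta/\alpha$. Both statements are true.

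\begin{Prop}\label{prop:neg}
If $\eta>\eta_c$, then under $\pi_{p^*}$,
$$\E[X]\ge\frac{\beta}{\alpha}\qquad\text{and}\qquad\E[XY]\le\E[X]\,\E[Y].$$
Consequently $\E[Y]\le\eta-\beta/\alpha$ and $\eta_c\ge\beta/\alpha$.
\end{Prop}

The proof is in the appendix. Together with \eqref{eq:bounds}, the proposition gives
$$0\le\eta_c-\frac{\beta}{\alpha}\le\frac{\beta^2}{\alpha\mu}+\frac{\beta}{2\mu+\beta}.$$
So $\eta_c\to\beta/\alpha$ as $\mu\to\infty$, as predicted in \cite[Section 9]{BFS}.

\section{Conclusion and Future Research}

The phase diagram of the SIS thermodynamic limit is decided by whether a tagged customer has more than
one source on average. Several questions of \cite{BFS} are not addressed here. We have not proved the
ansatz, for which the methods of \cite{FP} are a natural starting point. Our coupling says nothing
about monotonicity in $\mu$, since changing $\mu$ both creates and destroys paths. Finally, Proposition
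\ref{prop:neg} gives negative correlation at the fixed point $p^*$, and not for the open reactor with
an arbitrary input.

\section{Appendix: Proof of Proposition \ref{prop:neg}}

Consider the reactor with constant input $p=p^*$, and put $q=1-p$. Define
$$h(x,y)=1-\E_{x,y}\int_0^\infty\mu\exp\Big(-\mu t-\alpha\int_0^tY(s)\,ds\Big)dt\ \in[0,1].$$
This is the probability that a susceptible customer added to the state $(x,y)$ is infected before it
leaves. Deleting an infected initial customer can only decrease $Y(\cdot)$, so
$h(x,y-1)\le h(x,y)$. Conditioning on the first jump gives
\begin{equation}\label{eq:h}
Lh=(\mu+\alpha y)\,h-\alpha y.
\end{equation}
Write $H=h(X,Y)$ under $\pi_p$. Rate conservation for $h$ reads
\begin{equation}\label{eq:h1}
\mu\E[H]+\alpha\E[YH]=\alpha\E[Y].
\end{equation}
Since $\E[Y]>0$, it follows that $\E[H]>0$.

Next let $F(x,y)=x\,h(x-1,y)$, with $F(0,y)=0$. Terms with a vanishing prefactor being omitted,
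a direct expansion and \eqref{eq:h} give
\begin{align*}
LF(x,y)&=\lambda q\,h(x,y)+\beta y\,h(x,y-1)+x\,\big[Lh-(\mu+\alpha y)h\big](x-1,y)\\
&=\lambda q\,h(x,y)+\beta y\,h(x,y-1)-\alpha xy.
\end{align*}
Rate conservation for $F$ thus says that each infection ends a susceptible period which began with an
arrival or a recovery. Using the monotonicity of $h$ and then \eqref{eq:h1}, we obtain
\begin{align*}
\alpha\E[XY]&=\lambda q\,\E[H]+\beta\E[Y h(X,Y-1)]\\
&\le\lambda q\,\E[H]+\beta\E[YH]
=\beta\E[Y]+\mu\Big(\eta q-\frac{\beta}{\alpha}\Big)\E[H].
\end{align*}
At the fixed point, \eqref{eq:r1} gives $\alpha\E[XY]=\beta\E[Y]$. Hence
$\E[X]=\eta q\ge\beta/\alpha$, and
$$\E[XY]=\frac{\beta}{\alpha}\,\E[Y]\le\E[X]\,\E[Y].$$
Finally $0<\E[Y]=\eta-\E[X]\le\eta-\beta/\alpha$ for every $\eta>\eta_c$, so
$\eta_c\ge\beta/\alpha$. \qed

\end{document}
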